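# RC-positivity, fundamental groups and rigidity of holomorphic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a compact complex manifold such that $\mathcal O_{T_M^*}(1)$ is not pseudoeffective. X. Yang proved that every holomorphic map from $M$ to a compact manifold with nef cotangent bundle is constant. We prove that every holomorphic map from $M$ to a Kähler manifold has finite image on fundamental groups. For Kähler targets, nefness is therefore needed only on the compact subvarieties of the universal cover. In particular, a compact Kähler manifold with RC-positive tangent bundle has finite fundamental group. For an arbitrary compact Kähler source, we prove a sharp bound for the rank of a holomorphic map in terms of the numerical dimension of $\mathcal O_{T_M^*}(1)$.

## 1. Introduction

Manifolds are connected unless they arise as fibre products, and $n=\dim M\ge1$. For a holomorphic vector bundle $V$, let $P(V)$ be its bundle of lines and put $\xi_V=c_1(\mathcal O_{P(V)}(1))$. We write $\xi_M=\xi_{T_M}$. This is the class of the line bundle denoted $\mathcal O_{T_M^*}(1)$ in [Y1]. Pull-backs of forms and classes to $P(V)$ are not indicated.

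The class $\xi_M$ fails to be pseudoeffective exactly when $\mathcal O_{T_M^*}(-1)$ is RC-positive. This holds whenever $T_M$ is RC-positive [Y1, Theorem 2.4 and Proposition 2.6].

### Known results

Our starting point is the following theorem.

**Theorem (Yang [Y1]).** *Let $M,N$ be compact complex manifolds. If $\xi_M$ is not pseudoeffective and $T_N^*$ is nef, then every holomorphic map $M\to N$ is constant.*

Further rigidity theorems are due to Yang [Y2], Li–Zhang–Zhang [LZZ] and Xiong–Yang–Yau [XYY]. They also impose a curvature or nefness condition on the target.

For compact Kähler $M$, several stronger positivity conditions on $T_M$ force rational connectedness, and hence simple connectedness [Y3, LZZ, Wu]. RC-positivity itself does not force rational connectedness, as Qing–Sun–Zhou showed [QSZ]; see also Chou–Wu [CW].

Esnault asked whether a projective manifold with infinite fundamental group has a nonzero symmetric differential. Brunebarbe–Klingler–Totaro [BKT] proved this for compact Kähler manifolds whose fundamental group has a finite-dimensional linear representation with infinite image. In that case $\xi_M$ is pseudoeffective. The linearity assumption is a real restriction: Hu–Wu [HW] construct projective surfaces with infinite fundamental group and trivial profinite completion. For elliptic surfaces, it is known that $\pi_1(M)$ is finite if $\xi_M$ is not pseudoeffective [HP, Appendix A].

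### New results

A tilde denotes the universal cover. A complex manifold has *large fundamental group* if its universal cover contains no compact analytic subset of positive dimension. We call a vector bundle *nef on* a compact analytic set $Z$ if its pull-back to every compact complex manifold mapping holomorphically into $Z$ is nef.

**Theorem A.** *Let $M$ be a compact complex manifold, not necessarily Kähler, such that $\xi_M$ is not pseudoeffective. Let $B$ be any Kähler manifold.*

1. *For every holomorphic map $M\to B$, the image of $\pi_1(M)$ in $\pi_1(B)$ is finite.*
2. *Let $N$ be a complex manifold with a holomorphic map $N\to B$, and put $\widehat N=N\times_B\widetilde B$. If $T^*_{\widehat N}$ is nef on every compact irreducible analytic subset of $\widehat N$, then every holomorphic map $M\to N$ is constant.*

Taking $B$ to be a point gives Yang's theorem. Taking $B=N$ shows that every holomorphic map from $M$ to a Kähler manifold with large fundamental group is constant. This covers all aspherical Kähler manifolds and all Kähler manifolds with Stein universal cover. No curvature assumption on the target and no linearity assumption on its group is needed.

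Theorem A follows from a Myers-type theorem. Here vol is the volume of a $(1,1)$-class on $P(T_M)$.

**Theorem B.** *For every compact Kähler manifold $(M,\omega)$,*
$$
|\pi_1(M)|\binom{2n}{n}\Big(\int_M\omega^n\Big)^2\le 2n\int_0^\infty \operatorname{vol}(s\xi_M+2\omega)\,ds. \tag{1}
$$
*If $\xi_M$ is not pseudoeffective, in particular if $T_M$ is RC-positive, then the right side is finite, and so is $\pi_1(M)$.*

Thus Esnault's question has a positive answer at the level of pseudoeffectivity. We do not construct symmetric differentials. Theorem B does show that the nonvanishing conjecture of Höring–Peternell [HP] implies a positive answer to her original question.

The third result removes the positivity assumption on the source. For compact Kähler $(M,\omega)$, put $\operatorname{nd}(\xi_M)=-1$ if $\xi_M$ is not pseudoeffective. Otherwise, let $\operatorname{nd}(\xi_M)$ be the largest integer $k\geq 0$ with
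$$
\liminf_{t\to\infty}t^{-k}\operatorname{vol}(t\xi_M+\omega)>0 .
$$
This is the numerical dimension defined by volume growth. It does not depend on $\omega$.

Let $\gamma(M)$ be the largest $d$ such that, for almost every $x\in\widetilde M$, all compact irreducible analytic subsets through $x$ have codimension at least $d$. This is the dimension of the Campana–Kollár Shafarevich variety [Ca, Ko], though we use only the definition.

**Theorem C.** *Every compact Kähler manifold $M$ satisfies $\gamma(M)\le\operatorname{nd}(\xi_M)+1$. Moreover, let $N$ be a complex manifold which either has large fundamental group, or is compact with nef cotangent bundle. Then every holomorphic map $f:M\to N$ satisfies*
$$
\dim f(M)\le \operatorname{nd}(\xi_M)+1. \tag{2}
$$

Section 6 shows that (1) and (2) are sharp and that the Kähler assumptions in Theorems A and B cannot be dropped.

### Method

We compare the volume of $(\widetilde M\times\widetilde M)/\pi_1(M)$ with volumes attached to the normal bundle of the diagonal. The idea of passing to a cover to which a submanifold lifts comes from the weak Lefschetz theorems of Nori [No] and Napier–Ramachandran [NR]. For projective $M$, the finiteness in Theorem B could also be obtained by applying [NR] to the diagonal; I have not seen this recorded.

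To treat Kähler manifolds and obtain the inequalities, we use Monge–Ampère envelopes. Proposition 3.1 is an analogue, on noncompact covers, of Witt Nyström's volume estimate by deformation to the normal cone [WN]. Lemma 5.1 uses Kiselman's attenuation of singularities [Ki2] and a gluing argument in the style of Demailly [De2].

## 2. Preliminaries

We normalize $dd^c=\frac{i}{\pi}\partial\bar\partial$, so that $d^c\log|z|=d(\arg z)/2\pi$. The Lelong number of $u$ at $x$ is $\nu(u,x)$, with $\nu(\log|z|,0)=1$. We use Bedford–Taylor theory [BT] and the following facts.

**(F1) Volumes** [Bo, BEGZ]. On a compact Kähler $m$-fold, vol is continuous, homogeneous of degree $m$, and zero outside the big cone. It is invariant under modifications and does not decrease when a pseudoeffective class is added. It equals the top self-intersection on nef classes.

**(F2) Contact sets** [DT]. Let $\eta$ be a smooth closed real $(1,1)$-form on a compact Kähler $m$-fold. Let $K(\eta)$ be the set of points where some nonpositive $\eta$-psh function vanishes. If the class of $\eta$ is pseudoeffective, this is the zero set of the largest such function. Otherwise it is empty. Then $\eta\ge0$ on $K(\eta)$, and
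$$\int_{K(\eta)}\eta^m=\operatorname{vol}(\eta).$$

**(F3) Minimum principle** [Ki1]. Let $D$ be a ball and $J\subset\mathbb R$ an open interval. If $F(z,\zeta)$ is psh on $D\times(J+i\mathbb R)$ and independent of $\operatorname{Im}\zeta$, then $\inf_\zeta F(z,\zeta)$ is psh or identically $-\infty$.

**(F4) Unbounded potentials** [De1, Chapter III, §§4, 7]. Let $u$ be psh and locally bounded outside an analytic set of codimension at least $d$. Then $(dd^cu)^d$ is well defined. It is the weak limit of $(dd^cu_k)^d$ for any locally bounded psh functions $u_k\downarrow u$, and its Lelong number at $x$ is at least $\nu(u,x)^d$.

We also need two standard lemmas.

**Lemma 2.1.** *Let $(U,\Omega)$ be a Kähler $m$-fold, $u$ a locally bounded $\Omega$-psh function, and $\Phi\ge u$ a smooth function. On $C=\{u=\Phi\}$ we have $\Omega+dd^c\Phi\ge0$ and*
$$\mathbf 1_C(\Omega+dd^cu)^m\le \mathbf 1_C(\Omega+dd^c\Phi)^m.$$

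*Proof.* The first assertion follows from the sub-mean value inequality. Hence, for $\delta>0$, the function $\Phi$ is $(1+\delta)\Omega$-psh near $C$. So are the functions $\max(u+1/k,\Phi)$, which decrease to $\Phi$. By plurifine locality, their Monge–Ampère measures agree on $C$ with $((1+\delta)\Omega+dd^cu)^m$. Weak convergence gives, for compact $K\subset C$,
$$\int_K(\Omega+dd^cu)^m\le\int_K((1+\delta)\Omega+dd^c\Phi)^m.$$
Let $\delta\to0$. ∎

**Lemma 2.2.** *Let $M$ be a compact complex manifold with $\xi_M$ not pseudoeffective. Then every finite étale cover of $M$ has the same property. So does every positive-dimensional compact manifold $Z$ admitting a dominant meromorphic map $f:M\dashrightarrow Z$.*

*Proof.* The class $\xi_V$ is pseudoeffective if and only if the total space of $V$ carries a psh function $\psi\not\equiv-\infty$ with $\psi(\lambda v)=\psi(v)+\log|\lambda|$.

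Such a function on the tangent bundle of a finite étale cover gives one on $T_M$, by taking the maximum over preimages.

Given such a function $\psi$ on $T_Z$, the function $\psi\circ df$ is psh wherever $f$ is holomorphic. It is not identically $-\infty$, because $df$ is an open map over the locus where $f$ is a submersion. The indeterminacy set has codimension at least two, so $\psi\circ df$ extends to a psh function on $T_M$ with the same homogeneity. ∎

## 3. A volume estimate on covering spaces

Let $(Y,\Omega)$ be a connected unramified cover of a compact Kähler $m$-fold, with the lifted Kähler form. Let $S\subset Y$ be a compact complex submanifold with $0<\dim S<m$ and normal bundle $V$. Put
$$
E=P(V),\qquad I(t)=m\int_0^t\operatorname{vol}(s\xi_V+\Omega|_S)\,ds .
$$

**Proposition 3.1.** *For all $t,\varepsilon>0$ there is a function $G:Y\to[-\infty,0]$, either $\Omega$-psh or identically $-\infty$, such that*
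$$
G\le t\log\operatorname{dist}(\cdot,S)+O(1)\ \text{ near }S,
\qquad
\int_{\{G<0\}}\Omega^m\le I(t)+\varepsilon .
$$

*Proof.* **Step 1. Obstacles.** Let $Y'\to Y$ be the blow-up along $S$. Its exceptional divisor is $E$. We use the same symbols for functions and forms on $Y$ and their pull-backs to $Y'$.

Choose a smooth metric on $\mathcal O(E)$ for which the canonical section $s_E$ has norm $1$ outside a compact set. Put $\tau=\log|s_E|$, regarded also as a function on $Y$. Near $S$ we have $\tau=\log\operatorname{dist}(\cdot,S)+O(1)$. Off $E$ we have $dd^c\tau=\theta$, where $\theta$ is a smooth closed form on $Y'$ whose restriction to $E$ represents $\xi_V$. Write
$$\eta_s=(\Omega+s\theta)|_E.$$

As $a\to\infty$, the sets $\{\tau<-a\}\subset Y'$ shrink to $E$. We may therefore fix $a>0$ so that $U=\{\tau<-a\}\subset Y$ satisfies
$$
\int_{U\setminus S}\ \sup_{0\le s\le t}\big|(\Omega+s\theta)^m\big|\le\varepsilon. \tag{3}
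$$

Fix a smooth convex function $\chi$ on $\mathbb R$ with $\chi(x)=0$ for $x\le-1$ and $\chi(x)=tx$ for $x\ge1$. Thus $0\le\chi'\le t$. For integers $k>a+1$, put
$$
c_k=t(k-a),\qquad \Phi_k=\min\{0,\ \chi(\tau+k)-c_k\}.
$$
The function $\Phi_k$ is continuous on $Y$ and vanishes outside $U$. It is smooth and negative on $U$, and equals its minimum $-c_k$ near $S$. As $k\to\infty$, it decreases to $\min\{0,t(\tau+a)\}$.

Let $u_k$ be the largest $\Omega$-psh function on $Y$ with $u_k\le\Phi_k$. It exists because $\Phi_k$ is continuous, and $-c_k\le u_k\le0$. The $u_k$ decrease to a function $G\le\min\{0,t(\tau+a)\}$, and the sets $\{u_k<0\}$ increase to $\{G<0\}$. It remains to bound their volumes.

**Step 2. Each $u_k$ has compact support.** Lift to $Y$ a finite partition of unity on the compact base, subordinate to coordinate balls. This gives a partition of unity $(\lambda_j)$ on $Y$, with one function for each lifted ball. Choose $y_j\in\operatorname{supp}\lambda_j$ and a base point $o$, and put
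$$\rho=\sum_j\operatorname{dist}(o,y_j)\lambda_j.$$
The coefficients occurring near a point $y$ differ from $\operatorname{dist}(o,y)$ by a bounded amount. Since $\sum\lambda_j=1$, the function $\rho$ is proper and has bounded first and second derivatives.

Take a smooth $\beta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For large $R$, the function $-c_k\beta(\rho/R)$ is $\Omega$-psh, has compact support, and equals $-c_k$ on $U$. It lies below $\Phi_k$, hence below $u_k$. So $u_k$ has compact support.

**Step 3. Conservation of mass.** Let $\mu_k=(\Omega+dd^cu_k)^m$. The signed measure $\mu_k-\Omega^m$ is $dd^c$ of a compactly supported current, so its total mass is zero. By Lemma 2.1 with $\Phi=0$, it is nonpositive on $\{u_k=0\}$. By the Bedford–Taylor balayage argument, $\mu_k$ vanishes on $\{u_k<\Phi_k\}$.

Put $C_k=U\cap\{u_k=\Phi_k\}$. These facts and Lemma 2.1 on $U$ give
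$$
\int_{\{u_k<0\}}\Omega^m\le\mu_k(\{u_k<0\})=\mu_k(C_k)\le\int_{C_k}(\Omega+dd^c\Phi_k)^m.
$$
On $U\setminus S$, with $\chi'$ and $\chi''$ evaluated at $\tau+k$, we have
$$
(\Omega+dd^c\Phi_k)^m=(\Omega+\chi'\theta)^m+\Lambda_k,\qquad
\Lambda_k=m\chi''\,d\tau\wedge d^c\tau\wedge(\Omega+\chi'\theta)^{m-1}.
$$
By (3), it suffices to prove
$$
\limsup_{k\to\infty}\int_{C_k}|\Lambda_k|\le I(t). \tag{4}
$$

**Step 4. Rescaling.** Let $\mathcal N$ be the normal line bundle of $E$ in $Y'$. Take local coordinates $(z,w)$ on $Y'$ with $E=\{w=0\}$, and let $(z,\zeta)$ be the induced coordinates on $\mathcal N$. Write $\tau=\log|w|+\phi(z,w)$ with $\phi$ smooth, so that $\theta=dd^c\phi$. The function
$$\ell=\log|\zeta|+\phi(z,0)$$
is globally defined. It is the logarithm of the norm on $\mathcal N=\mathcal O(E)|_E$.

Choose a smooth tubular neighbourhood map $\Psi$ from a neighbourhood of the zero section of $\mathcal N$ to $Y'$, inducing the identity on $E$ and on its normal bundle. Put $\Psi_k(v)=\Psi(e^{-k}v)$. In coordinates, $\Psi(z,\zeta)=(z+O(|\zeta|),\zeta+O(|\zeta|^2))$. Hence
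$$
\Psi_k=D_k\circ R_k,\qquad D_k(z,\zeta)=(z,e^{-k}\zeta),\qquad R_k\to\mathrm{id}\ \text{ in }C^\infty_{\rm loc}. \tag{5}
$$
Off the zero section, $(\tau+k)\circ D_k\to\ell$ and $D_k^*(\Omega+s\theta)\to\eta_s$ in $C^\infty_{\rm loc}$.

Let $A=\{|\ell|\le2\}\subset\mathcal N$. For large $k$, the form $\Lambda_k$ is supported in $\Psi_k(A)$. On the compact set $A$, the forms $\Psi_k^*\Lambda_k$ converge uniformly to
$$
\Lambda=m\chi''(\ell)\,d\ell\wedge d^c\ell\wedge\eta_{\chi'(\ell)}^{m-1}.
$$
Let $C_\infty$ be the set of $v\in A$ with $\Psi_k(v)\in C_k$ for infinitely many $k$. The reverse Fatou lemma gives
$$
\limsup_{k\to\infty}\int_{C_k}|\Lambda_k|\le\int_{C_\infty}|\Lambda|. \tag{6}
$$

**Step 5. The limit contact set.** We claim:

$(*)$ If $v_0\in C_\infty$ lies over $p_0\in E$, and $s=\chi'(\ell(v_0))$, then $p_0\in K(\eta_s)$.

On the complement of the zero section of $\mathcal N$, define
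$$
u_\infty(v)=\limsup_{k\to\infty,\ v'\to v}\big(u_k(\Psi_k(v'))+c_k\big).
$$
Then $0\le u_\infty\le\chi\circ\ell$, and $u_\infty=\chi\circ\ell$ on $C_\infty$.

By (5), we may locally replace $\Psi_k$ by the holomorphic map $D_k$ in this definition. Let $\psi(z,w)$ be a smooth local potential for $\Omega$ on $Y'$. The functions $F_k=(u_k+\psi)\circ D_k+c_k$ are psh and locally uniformly bounded. The function $u_\infty+\psi(z,0)$ is the decreasing limit of $(\sup_{k\ge j}F_k)^*$ as $j\to\infty$, so it is psh.

For $p\in E$ and $x\in\mathbb R$, put
$$
W(p,x)=\max\{u_\infty(v):v\in\mathcal N_p,\ \ell(v)=x\},\qquad
\widehat W(p)=\inf_{x\in\mathbb R}\big(W(p,x)-sx\big).
$$
Taking the maximum over the circle action preserves plurisubharmonicity. Hence $W(p,\cdot)$ is convex, and
$$
(z,\sigma)\longmapsto W\big(z,\operatorname{Re}\sigma+\phi(z,0)\big)+\psi(z,0)-s\operatorname{Re}\sigma
$$
is psh. Its infimum over $\sigma\in\mathbb C$ is $\widehat W(z)+\psi(z,0)+s\phi(z,0)$. By (F3), $\widehat W$ is $\eta_s$-psh or identically $-\infty$.

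Let $x_0=\ell(v_0)$ and $b=\chi(x_0)-sx_0$. Since $W(p,x_0)\le\chi(x_0)$ for all $p$, we have $\widehat W\le b$ on $E$. The convex function $W(p_0,\cdot)$ lies below $\chi$ and touches it at $x_0$. Any supporting line to it at $x_0$ therefore has slope $\chi'(x_0)=s$, and so $\widehat W(p_0)=b$. Thus $\widehat W-b$ is a nonpositive $\eta_s$-psh function vanishing at $p_0$. This proves $(*)$.

**Step 6. Integration.** The form $\eta_s^{m-1}$ has top degree on $E$. In $\Lambda$ we may therefore replace $d^c\ell$ by $d(\arg\zeta)/2\pi$. By Fubini's theorem, $(*)$ and (F2),
$$
\int_{C_\infty}|\Lambda|\le m\int_{-1}^1\chi''(x)\operatorname{vol}(\eta_{\chi'(x)})\,dx=I(t).
$$
Together with (6), this proves (4). ∎

**Corollary 3.2.** *We have $\int_Y\Omega^m\le I(\infty)$. If $\xi_V$ is not pseudoeffective, then $I(\infty)<\infty$, and the cover $Y$ is finite.*

*Proof.* Apply Proposition 3.1 with $t=j$ and $\varepsilon=1/j$, obtaining functions $G_j\le0$. By the compactness theorem for psh functions on a connected manifold, either $G_j\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$. In the second case its Lelong numbers at a point of $S$ would be bounded. This is impossible, since $G_j$ has Lelong number at least $j$ there.

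Every compact subset of $Y$ thus lies in $\{G_j<0\}$ for large $j$, which proves the inequality. If $\xi_V$ is not pseudoeffective, then neither is $\xi_V+s^{-1}\Omega|_S$ for large $s$, because the pseudoeffective cone is closed. The integrand defining $I$ then has compact support. ∎

## 4. Finiteness and rigidity

**Proof of Theorem B.** Let $\Gamma=\pi_1(M)$ act diagonally, and put
$$
Y=(\widetilde M\times\widetilde M)/\Gamma,\qquad \Omega=p_1^*\omega+p_2^*\omega, \tag{7}
$$
where $p_1,p_2:Y\to M$ are the projections. Then $Y$ is a connected cover of $M\times M$ of degree $|\Gamma|$, so $\int_Y\Omega^{2n}$ is the left side of (1).

The diagonal of $\widetilde M\times\widetilde M$ descends to a compact submanifold $S\cong M$ of $Y$. Its normal bundle is $T_M$, and $\Omega|_S=2\omega$. Apply Corollary 3.2. ∎

**Proof of Theorem A.** (1) We may assume that the image of $M$ in $B$ has positive dimension. It is a compact irreducible analytic subset of a Kähler manifold, so it has a resolution $Z$ which is a compact Kähler manifold. The induced meromorphic map $M\dashrightarrow Z$ is dominant. By Lemma 2.2, $\xi_Z$ is not pseudoeffective. By Theorem B, $\pi_1(Z)$ is finite.

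Choose a smooth modification $M_1\to M$ on which the map to $Z$ is holomorphic. The map $\pi_1(M_1)\to\pi_1(M)$ is surjective, and $\pi_1(M_1)\to\pi_1(B)$ factors through $\pi_1(Z)$. This proves (1).

(2) Let $f:M\to N$ be holomorphic. By (1), there is a finite étale cover $M'\to M$ whose map to $B$ lifts to $\widetilde B$. Thus $f$ lifts to $f':M'\to\widehat N$. Its image is a compact irreducible analytic set, so $F=f'^*T^*_{\widehat N}$ is nef. By Lemma 2.2, $\xi_{M'}$ is not pseudoeffective.

Yang's vanishing theorem [Y1, Theorem 3.2] states that, on a compact complex manifold, $H^0(V^*\otimes F^*)=0$ whenever $\xi_V$ is not pseudoeffective and $F$ is nef. With $V=T_{M'}$ it gives $df'=0$. ∎

**Corollary 4.1.** *Let $M$ be compact Kähler with $\xi_M$ not pseudoeffective. Every harmonic map from $M$ to a complete Riemannian manifold of nonpositive sectional curvature is constant.*

*Proof.* The map lifts to a harmonic map from the compact manifold $\widetilde M$ to a Hadamard manifold. The squared distance from a point of the image pulls back to a subharmonic function. This function is constant, hence zero. ∎

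Yang proved this for targets of nonpositive *complex* sectional curvature [Y2, Theorem 1.13].

## 5. The rank inequality

We need a quantitative lower bound for the volume of $\{G<0\}$.

**Lemma 5.1.** *Let $(X,\omega)$ be a connected unramified cover of a compact Kähler $n$-fold, with the lifted Kähler form, and let $1\le d\le n$. There are constants $c,t_0>0$ with the following property. Suppose that every compact irreducible analytic subset through $x\in X$ has codimension at least $d$. If $g\le0$ is $\omega$-psh and $\nu(g,x)\ge t\ge t_0$, then*
$$\int_{\{g<0\}}\omega^n\ge c\,t^d.$$

*Proof.* Let $v=\int_{\{g<0\}}\omega^n$, which we may assume finite. All named constants below depend only on the compact base and its metric. We will replace $g$ by a function whose support is compact and has volume $O(v)$, and whose unbounded locus lies in a compact analytic set.

**Charts.** Choose finitely many coordinate balls of radius $8$ on the base whose concentric unit balls cover it. Lift them to $X$. This gives a locally finite family of charts $(D_j(8),z_j)$ with bounded overlap, such that the $D_j(1)$ cover $X$. On $D_j(7)$, the form $\omega$ is uniformly comparable to the Euclidean form, and $\omega=dd^c\phi_j$ with $-C_0\le\phi_j\le0$.

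Call $j$ *good* if $g$ vanishes somewhere on $D_j(1)$, and *bad* otherwise. There are at most $C_1v$ bad indices.

For $z\in D_j(2)$ and $0<r\le4$, put
$$m_j(z,r)=\max_{|z'-z|\le r}(g+\phi_j)(z'),$$
using the coordinates $z_j$. This function is nonpositive, and is convex and increasing in $\log r$. Its limiting slope as $r\to0$ is $\nu(g,z)$. Inclusions between nearby balls show that it is continuous in $(z,r)$ for $r<4$. Also $m_j(z,|e^\sigma|)$ is psh in $(z,\sigma)$.

If $j$ is good, then $m_j(z,3)\ge-C_0$ and $m_j(z,4)\le0$. With $\kappa=1+C_0/\log(4/3)$, convexity gives
$$
m_j(z,r)\ge-C_0+(\kappa-1)\log(r/3)\qquad(0<r\le3). \tag{8}
$$
By Siu's theorem, $Z=\{z:\nu(g,z)\ge\kappa\}$ is analytic. By (8), it misses every good $D_j(2)$. It is therefore contained in the union of the bad $D_j(1)$, and is compact. Take $t_0=2\kappa$. Then $x\in Z$, and by hypothesis $Z$ has codimension at least $d$ near $x$.

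**Attenuation.** On $D_j(2)$, define
$$g_j(z)=\inf_{0<r<1}\big(m_j(z,r)-\kappa\log r\big)\le0.$$
These functions have the following properties.

(a) *$g_j$ is psh and locally bounded off $Z$.* If $z_0\notin Z$, choose $r_1<r_2<1$ such that the secant slope of $m_j(z_0,\cdot)$ between $\log r_1$ and $\log r_2$ is less than $\kappa$. The same holds for $z$ near $z_0$. By convexity, $m_j(z,r)-\kappa\log r$ is then decreasing on $(0,r_1]$. Hence $g_j(z)\ge m_j(z,r_1)$ near $z_0$. Plurisubharmonicity follows from (F3).

(b) *If $j$ is good, then $g_j\ge-C_2$.* This follows from (8).

(c) *On $D_j(2)\cap D_k(2)$ we have $g_j\le g_k+C_3$.* There is a uniform $Q\ge1$ such that, for $r<1$, the ball of radius $r/Q$ in chart $j$ lies in the concentric ball of radius $r$ in chart $k$. Thus $m_j(z,r/Q)\le m_k(z,r)+C_0$, and we may take $C_3=C_0+\kappa\log Q$.

(d) *If $x\in D_j(2)$, then $j$ is bad and $\nu(g_j,x)\ge t-\kappa$.* The index is bad because $x\in Z$. For the Lelong number, take $r=|z-x|$ and use $m_j(z,r)\le m_j(x,2r)\le t\log r+O(1)$.

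**Gluing.** Put $h_j=g_j$ for bad $j$ and $h_j=0$ for good $j$. By (b) and (c), $h_j\le h_k+C_4$ on overlaps. Fix a smooth $\lambda:\mathbb C^n\to[0,1]$ which is $0$ for $|z|\le1$ and $1$ for $|z|\ge3/2$. Define
$$
h(z)=\max_{j:\,z\in D_j(2)}\big(h_j(z)-C_4\lambda(z_j(z))\big).
$$
A term with $|z_j|\ge3/2$ never exceeds a term with $|z_k|<1$. So near each point, $h$ is the maximum of finitely many terms defined on a full neighbourhood of that point. Consequently:

- $h$ is $C_5\omega$-psh and locally bounded off $Z$;
- $\nu(h,x)\ge t-\kappa$;
- $h=0$ outside the union of the bad $D_j(2)$.

**Mass.** Let $O$ be the union of the bad $D_j(3)$, and put $T_k=C_5\omega+dd^c\max(h,-k)$ for $k\ge1$. Since $h$ has compact support in $O$, Stokes' theorem gives
$$
\int_O T_k^d\wedge\omega^{n-d}=C_5^d\int_O\omega^n\le C_6v.
$$
A subsequence of $T_k^d$ converges on $O$ to a closed positive current $\Theta$ with $\int_O\Theta\wedge\omega^{n-d}\le C_6v$. By (F4), applied near $x$, the Lelong number of $\Theta$ at $x$ is at least $(t-\kappa)^d$.

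The point $x$ lies in a bad $D_j(1)$, so $O$ contains the coordinate unit ball about $x$. Lelong's monotonicity formula now gives $(t-\kappa)^d\le C_7v$. Since $t\ge2\kappa$, the lemma follows. ∎

**Proof of Theorem C.** *The bound on $\gamma(M)$.* We may assume $d=\gamma(M)\ge1$. Then $\widetilde M$ is noncompact, so $\xi_M$ is pseudoeffective by Theorem B.

Apply Proposition 3.1 to (7), with $t\ge t_0$ and $\varepsilon=1$. For $x\in\widetilde M$, put $g_x(y)=G([x,y])$ for $y\in\widetilde M$. Either $g_x\equiv-\infty$, in which case $\{g_x<0\}$ has infinite volume, or $g_x$ is $\omega$-psh with $\nu(g_x,x)\ge t$. By Lemma 5.1, $\int_{\{g_x<0\}}\omega^n\ge ct^d$ for almost every $x$.

Fubini's theorem for $p_1:Y\to M$ gives
$$
c'\,t^d\le\int_{\{G<0\}}\Omega^{2n}\le I(t)+1\le 2nt\operatorname{vol}(t\xi_M+2\omega)+1,
$$
with $c'>0$ independent of $t$. The last inequality holds because $\xi_M$ is pseudoeffective, so the integrand of $I$ is nondecreasing. Hence $\operatorname{nd}(\xi_M)\ge d-1$.

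*Targets with large fundamental group.* Put $r=\dim f(M)$. The lift $\widetilde M\to\widetilde N$ of $f$ maps every compact irreducible analytic subset to a point. At a point where $df$ has its maximal rank $r$, such a subset has codimension at least $r$. Thus $r\le\gamma(M)$, which gives (2).

*Targets with nef cotangent bundle.* Assume $r=\dim f(M)\ge1$. On $P(T_M)$, the differential of $f$ defines a bundle map $\mathcal O(-1)\to f^*T_N$. Principalize its ideal of zeros by a Kähler modification $\mu:P'\to P(T_M)$. We obtain a holomorphic map $F:P'\to P(T_N)$ and
$$\mu^*\xi_M=\alpha+[D],$$
where $\alpha=F^*\xi_N$ is nef and $D$ is effective. In particular $\xi_M$ is pseudoeffective.

Fix $\delta>0$ such that $\delta\xi_M+\omega/2$ is a Kähler class, and put $\beta=\mu^*(\delta\xi_M+\omega)$. By (F1) and the nonnegativity of intersections of nef classes,
$$
\operatorname{vol}\big((t+\delta)\xi_M+\omega\big)\ge(t\alpha+\beta)^{2n-1}\ge 2^{-n}t^{r-1}\,\alpha^{r-1}\beta^{n-r}\omega^n .
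$$
Over a general point of $M$, the map $F$ resolves a linear projection $\mathbb P^{n-1}\dashrightarrow\mathbb P^{r-1}$. So $\alpha^{r-1}\beta^{n-r}\omega^n=\delta^{n-r}\int_M\omega^n>0$. Hence $\operatorname{nd}(\xi_M)\ge r-1$. ∎

## 6. Sharpness

**Equality in (1).** Let $M=\mathbb P^n$, with $\omega$ in the hyperplane class. Blow up the diagonal of $M\times M$, with exceptional divisor $E$, and let $H$ be the pull-back of $p_1^*\omega+p_2^*\omega$. The class $H-E$ is the pull-back of the Plücker class from the Grassmannian of lines, which has dimension $2n-2$. Hence $(H-E)^{2n}=0$. The class $(H-sE)|_E=s\xi_M+2\omega$ is nef for $0\le s\le1$ and is not big for $s\ge1$. The right side of (1) is therefore
$$2n\int_0^1(H-sE)^{2n-1}E\,ds=H^{2n}=\binom{2n}{n}.$$

**Equality in (2), in every dimension and rank.** Let $A$ be an abelian variety of dimension $d\ge1$, and let $f:M=A\times\mathbb P^k\to A$ be the projection. The target satisfies both hypotheses of Theorem C. If $k=0$, then $P(T_M)=A\times\mathbb P^{d-1}$ and $\operatorname{nd}(\xi_M)=d-1$.

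Suppose $k\ge1$, and let $L=L_A\boxtimes\mathcal O(1)$ be ample. For positive integers $t,q$,
$$
h^0(M,S^{tq}T_M^*\otimes L^q)=h^0(A,L_A^q)\sum_{j=0}^{tq}\binom{tq-j+d-1}{d-1}\,h^0\big(\mathbb P^k,(S^jT^*_{\mathbb P^k})(q)\big).
$$
By the Euler sequence, the last factor vanishes for $j>q$. For $j\le q$ it is $O(q^{2k-1})$, since $\dim P(T_{\mathbb P^k})=2k-1$. The whole expression is thus $O(t^{d-1}q^{2n-1})$. This gives $\operatorname{nd}(\xi_M)\le d-1$, so equality holds in (2).

**The Kähler assumptions.** The Hopf manifold $(\mathbb C^n\setminus\{0\})/2^{\mathbb Z}$, $n\ge2$, has RC-positive tangent bundle [Y1]. Its fundamental group is infinite and large. This manifold and its identity map show that the Kähler assumptions in Theorems A and B cannot be removed.

**Hyperbolic targets.** Yang asked whether his theorem holds for Kobayashi hyperbolic targets [Y1, Question 4.6]. It does not. The following argument, given in [QSZ] for the Fermat quartic, applies to any smooth surface $X\subset\mathbb P^3$.

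For $0\ne v\in T_xX$, choose $u\ne0$ in the kernel of the linear form $\mathrm{II}(\cdot,v)$, where $\mathrm{II}$ is the second fundamental form. The Gauss equation gives
$$R^X(u,\bar u,v,\bar v)=R^{\mathbb P^3}(u,\bar u,v,\bar v)>0.$$
So $T_X$ is RC-positive. Some such surfaces are Kobayashi hyperbolic [BG], and their identity maps are counterexamples. Thus largeness of the fundamental group cannot be replaced by hyperbolicity.

## References

- [BT] E. Bedford, B. A. Taylor, *A new capacity for plurisubharmonic functions*, Acta Math. 149 (1982); *Fine topology, Šilov boundary, and $(dd^c)^n$*, J. Funct. Anal. 72 (1987).
- [Bo] S. Boucksom, *On the volume of a line bundle*, Internat. J. Math. 13 (2002).
- [BEGZ] S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, *Monge–Ampère equations in big cohomology classes*, Acta Math. 205 (2010).
- [BG] R. Brody, M. Green, *A family of smooth hyperbolic hypersurfaces in $\mathbb P_3$*, Duke Math. J. 44 (1977).
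- [BKT] Y. Brunebarbe, B. Klingler, B. Totaro, *Symmetric differentials and the fundamental group*, Duke Math. J. 162 (2013).
- [Ca] F. Campana, *Remarques sur le revêtement universel des variétés kählériennes compactes*, Bull. Soc. Math. France 122 (1994).
- [CW] Y.-C. Chou, K.-R. Wu, *RC-positivity of complex surfaces*, arXiv:2609.33656.
- [De1] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book, 2012.
- [De2] J.-P. Demailly, *Regularization of closed positive currents and intersection theory*, J. Algebraic Geom. 1 (1992).
- [DT] E. Di Nezza, S. Trapani, *Monge–Ampère measures on contact sets*, Math. Res. Lett. 28 (2021).
- [HP] A. Höring, T. Peternell, *A nonvanishing conjecture for cotangent bundles*, Ann. Fac. Sci. Toulouse Math. 32 (2023).
- [HW] W. Hu, P. Wu, *Projective surfaces with infinite fundamental group and trivial profinite completion*, arXiv:2611.17847.
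- [Ki1] C. O. Kiselman, *The partial Legendre transformation for plurisubharmonic functions*, Invent. Math. 49 (1978).
- [Ki2] C. O. Kiselman, *Densité des fonctions plurisousharmoniques*, Bull. Soc. Math. France 107 (1979).
- [Ko] J. Kollár, *Shafarevich maps and plurigenera of algebraic varieties*, Invent. Math. 113 (1993).
- [LZZ] C. Li, C. Zhang, X. Zhang, *Mean curvature positivity and rational connectedness*, arXiv:2112.00488.
- [NR] T. Napier, M. Ramachandran, *The $L^2$ $\bar\partial$-method, weak Lefschetz theorems, and the topology of Kähler manifolds*, J. Amer. Math. Soc. 11 (1998).
- [No] M. Nori, *Zariski's conjecture and related problems*, Ann. Sci. École Norm. Sup. 16 (1983).
- [QSZ] C. Qing, H. Sun, X. Zhou, *Uniform RC-positivity of tangent bundles*, arXiv:2609.27556.
- [WN] D. Witt Nyström, *Deformations of Kähler manifolds to normal bundles and restricted volumes of big classes*, J. Differential Geom. 128 (2024).
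- [Wu] K.-R. Wu, *Uniform weak RC-positivity and rational connectedness*, arXiv:2604.05981.
- [XYY] Z. Xiong, X. Yang, S.-T. Yau, *RC-positivity, Schwarz's lemma and comparison theorems*, arXiv:2412.02553.
- [Y1] X. Yang, *RC-positivity, vanishing theorems and rigidity of holomorphic maps*, J. Inst. Math. Jussieu 20 (2021); arXiv:1807.02601 (numbering as on arXiv).
- [Y2] X. Yang, *RC-positivity and the generalized energy density I: Rigidity*, arXiv:1810.03276.
- [Y3] X. Yang, *RC-positive metrics on rationally connected manifolds*, Forum Math. Sigma 8 (2020).
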